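\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\vr}{\varrho}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\Div}{\operatorname{div}_{\vx}}
\newcommand{\Grad}{\nabla_{\vx}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Res}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

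\title{A Short Proof that Shocks Make the Riemann Problem\\ for the Full Euler System Ill-Posed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:} Klingenberg, Kreml, M\'acha and Markfelder showed that the two-dimensional Riemann problem for an ideal gas with $c_v>\frac12$ has infinitely many bounded admissible weak solutions if its self-similar solution contains a shock. We give a one-page derivation of this theorem from the standard oscillation lemma, and we include a short proof of that lemma as well. The self-similar solution is modified only in the wedge behind one shock, where part of the internal energy is turned into kinetic energy of oscillations. The density, the total energy and all wave speeds stay the same, so there are no jump conditions to solve and no cases to distinguish. A variant of the argument removes the restriction on $c_v$.

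\section{Introduction}

The density $\vr>0$, velocity $\vv=(u,v)^\top$ and pressure $p>0$ of an inviscid ideal gas in the plane, as functions of the time $t>0$ and the position $\vx=(x,y)\in\R^2$, obey the full Euler system
\begin{equation}\label{eq:euler}
\begin{split}
\partial_t\vr+\Div(\vr\vv)&=0,\\
\partial_t(\vr\vv)+\Div(\vr\vv\otimes\vv+p\,\id)&=0,\\
\partial_t E+\Div\big((E+p)\vv\big)&=0.
\end{split}
\end{equation}
Here $E=\frac12\vr|\vv|^2+c_vp$ is the total energy and the constant $c_v>0$ is the specific heat at constant volume. A weak solution is \emph{admissible} if
\begin{equation}\label{eq:entropy}
\partial_t(\vr s)+\Div(\vr s\vv)\geq0,\qquad\text{where}\quad s=s(\vr,p)=\log\frac{p^{c_v}}{\vr^{c_v+1}}.
\end{equation}
In the Riemann problem the initial data consist of two constant states,
\begin{equation}\label{eq:Riemann}
(\vr,\vv,p)(0,\vx)=
\begin{cases}
(\vr_-,\vv_-,p_-)&\text{if }y<0,\\
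(\vr_+,\vv_+,p_+)&\text{if }y>0,
\end{cases}
\end{equation}
with $\vr_\pm,p_\pm>0$ and $\vv_\pm\in\R^2$. The classical theory provides a solution depending only on $y/t$, the \emph{1D self-similar solution}. It is built from shocks, rarefaction waves and a contact discontinuity.

If only rarefaction waves occur, this solution is unique among multi-dimensional admissible weak solutions, see Chen and Chen \cite{Chen} and Feireisl, Kreml and Vasseur \cite{FKV}. Shocks behave differently. Using the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLSz1,DLSz2}, Chiodaroli, De Lellis and Kreml \cite{CDK} found Riemann data for the isentropic system with infinitely many admissible solutions. The papers \cite{CK14,CK18,KM} extended this to all wave patterns containing a shock.

For the full system, oscillatory solutions with piecewise constant density and pressure were constructed by Feireisl et al.\ \cite{FKKM}. Al Baba et al.\ \cite{AKKMM} treated Riemann data that produce two shocks. Klingenberg, Kreml, M\'acha and Markfelder \cite{KKMM} settled the patterns with one shock and so obtained the following theorem.

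\begin{theorem}[{\cite[Theorem 1.1]{KKMM}}]\label{t:main}
Suppose that $c_v>\frac12$ and that the 1D self-similar solution with data \eqref{eq:Riemann} contains a shock. Then the problem \eqref{eq:euler}--\eqref{eq:Riemann} has infinitely many bounded admissible weak solutions.
\end{theorem}

See \cite{Mark} for an account of these results and \cite{CF,CFKM} for recent applications. The only earlier proof of Theorem \ref{t:main} known to us is the original one. It reduces the problem to algebraic conditions on a fan subsolution with three interfaces and solves them for data close to a shock curve. Other data with one shock are reached by attaching auxiliary waves, and the case of two shocks is taken from \cite{AKKMM}.

The purpose of this paper is to give a direct proof. In a suitable frame, the gas in the wedge behind the shock is at rest. We lower its pressure by $\ep$ and add a divergence-free oscillating velocity of constant length. The mean stress of the oscillations normal to the shock is chosen to be $\ep$, which replaces the missing pressure. The mean tangential stress exerts no force on the sides of the wedge, so we are free to make it $(2c_v-1)\ep$, which replaces the missing energy. The price is a lower entropy in the wedge. For small $\ep$ this is covered by the strict increase of entropy across the shock. On the other side of the wedge it costs nothing, because no mass crosses there.

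Several ingredients come from earlier work. Balancing pressure against the kinetic energy of oscillations at constant density is used in \cite{CDK,FKKM}. Perturbing the self-similar solution in the rest frame of its middle states is the starting point of the two-shock construction in \cite[Section 5]{AKKMM}. One member of our family of wedge states appears in \cite{KKMM} as a limit, see Remark \ref{r:compare}. The observation made here is that one wedge suffices and that no wave has to be moved.

Section \ref{s:prel} collects the preliminaries, and Section \ref{s:proof} proves Theorem \ref{t:main}. The oscillation lemma, which \cite{AKKMM,KKMM} quote from \cite{CDK}, is proved in Section \ref{s:osc} in the form needed here. Thus the only result we use without proof is the classical solution of the 1D Riemann problem. Section \ref{s:conclude} contains remarks and the extension to $c_v\leq\frac12$.

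\section{Preliminaries}\label{s:prel}

\subsection{Admissible Weak Solutions}

Each component of \eqref{eq:euler} and \eqref{eq:entropy} has a left-hand side of the form $\partial_tq+\Div\mathbf F$, where $q$ and $\mathbf F$ are functions of $(\vr,\vv,p)$. Let $q^0$ be the value of $q$ at the data \eqref{eq:Riemann}. The associated \emph{residual} of a triple $(\vr,\vv,p)$ is the distribution
\[
\varphi\mapsto-\int_0^\infty\!\!\int_{\R^2}\big(q\,\partial_t\varphi+\mathbf F\cdot\Grad\varphi\big)\dd\vx\dd t-\int_{\R^2}q^0\varphi(0,\cdot)\dd\vx,
\qquad\varphi\in C_c^\infty(\R\times\R^2).
\]
We write $\Res_\vr$, $\Res_{\vr\vv}$, $\Res_E$ and $\Res_{\vr s}$ for the residuals of mass, momentum, energy and entropy. In this notation the usual definition reads as follows.

\begin{definition}
A bounded measurable triple $(\vr,\vv,p)$ on $(0,\infty)\times\R^2$ with $\vr,p>0$ is an admissible weak solution of \eqref{eq:euler}--\eqref{eq:Riemann} if $\Res_\vr$, $\Res_{\vr\vv}$ and $\Res_E$ vanish and $\Res_{\vr s}$ is a non-negative measure.
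\end{definition}

In all triples below, $\vr$ and $p$ are bounded away from zero. When we compare a triple with a second one, marked by bars, the initial terms cancel. Hence
\begin{equation}\label{eq:diff}
\Res_q-\ov\Res_q=\partial_t(q-\ov q)+\Div(\mathbf F-\ov{\mathbf F})\qquad\text{in }\mathcal D'(\R\times\R^2),
\end{equation}
where the differences on the right are extended by zero to $t\leq0$.

\subsection{1D Self-Similar Solutions}

Let $(\ov\vr,\ov\vv,\ov p)$ denote the 1D self-similar solution. From left to right it consists of a 1-wave, a contact discontinuity and a 3-wave, any of which may be absent. The 1-wave and the 3-wave are shocks or rarefaction waves. The tangential velocity changes from $u_-$ to $u_+$ at the contact discontinuity and plays no other role. We put $\kappa:=2c_v+1$ and recall the following facts from \cite[Chapter 18, \S B]{Smoller}.

\begin{propo}\label{p:1D}
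Suppose that the 1-wave is a shock with speed $\sigma$. Then $(\ov\vr,\ov\vv,\ov p)$ is a bounded admissible weak solution without vacuum. It equals $(\vr_-,\vv_-,p_-)$ for $y<\sigma t$, and it equals a constant state $(\vr_M,\vv_M,p_M)$ for $\sigma t<y<v_Mt$. Moreover $\sigma<v_M$, $p_M>p_-$ and
\begin{equation}\label{eq:RH}
\vr_-(v_--\sigma)=\vr_M(v_M-\sigma),\qquad\frac{\vr_M}{\vr_-}=\frac{\kappa p_M+p_-}{p_M+\kappa p_-}.
\end{equation}
\end{propo}

It is also classical that the entropy increases strictly across the shock:
\begin{equation}\label{eq:strict}
s_M:=s(\vr_M,p_M)>s(\vr_-,p_-)=:s_-.
\end{equation}
Indeed, with $z=p_M/p_->1$ we have $s_M-s_-=c_v\log z-(c_v+1)\log\frac{\kappa z+1}{z+\kappa}$. This function of $z$ vanishes at $z=1$ and has the derivative $\frac{c_v\kappa(z-1)^2}{z(\kappa z+1)(z+\kappa)}$, which is positive for $z>1$.

\subsection{Oscillations}

\begin{lemma}\label{l:key}
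Let $\Omega\subset\R\times\R^2$ be open and let $\St$ be a diagonal $2\times2$ matrix with positive diagonal entries. Then there is $\vw\in L^\infty(\R\times\R^2;\R^2)$ such that $|\vw|^2=(\tr\St)\mathbf 1_\Omega$ almost everywhere and
\begin{equation}\label{eq:w}
\Div\vw=0,\qquad\partial_t\vw+\Div(\vw\otimes\vw)=\St\,\Grad\mathbf 1_\Omega\qquad\text{in }\mathcal D'(\R\times\R^2).
\end{equation}
\end{lemma}

This statement about incompressible flow is the case $\tilde v=0$, $C=\tr\St$, $\tilde u=\St-\frac C2\id$ of \cite[Lemma 3.7]{CDK}. A proof is given in Section \ref{s:osc}.

\subsection{Invariance of the Euler Equations}\label{ss:inv}

A change of variables shows that the maps
\[
(\vr,\vv,p)\mapsto(\vr,-\vv,p)(t,-\vx)\qquad\text{and}\qquad(\vr,\vv,p)\mapsto(\vr,\vv-\va,p)(t,\vx+\va t),\quad\va\in\R^2,
\]
take the admissible weak solutions of a Riemann problem bijectively to those of the transformed Riemann problem. The first map turns a 3-shock into a 1-shock. The second, with $\va=\vv_M$, brings the gas behind a 1-shock to rest.

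\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Ansatz}

By Section \ref{ss:inv} we may assume that the 1-wave is a shock and that $\vv_M=0$, so that $\sigma<0$. Nothing is assumed about the other waves. By Proposition \ref{p:1D},
\[
(\ov\vr,\ov\vv,\ov p)=(\vr_M,0,p_M)\qquad\text{in the wedge}\quad\Omega:=\{(t,\vx):t>0,\ \sigma t<y<0\}.
\]
Let $\Gamma:=\{t>0,\ y=\sigma t\}$ be the shock front and let $\delta_\Gamma$ be the measure $\varphi\mapsto\int_0^\infty\int_\R\varphi(t,x,\sigma t)\dd x\dd t$. The function $\chi:=\mathbf 1_\Omega$ satisfies
\begin{equation}\label{eq:chi}
\partial_x\chi=0,\qquad\partial_t\chi=|\sigma|\delta_\Gamma\qquad\text{in }\mathcal D'(\R\times\R^2).
\end{equation}

By \eqref{eq:strict} there is $\ep_0\in(0,p_M)$ with $s(\vr_M,p_M-\ep_0)=s_-$. Fix any $\ep\in(0,\ep_0]$. Then
\[
s_\ep:=s(\vr_M,p_M-\ep)\geq s_-.
\]
Since $c_v>\frac12$, Lemma \ref{l:key} applies to $\Omega$ and
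\[
\St:=\frac{\ep}{\vr_M}\begin{pmatrix}2c_v-1&0\\0&1\end{pmatrix}.
\]
With the resulting field $\vw$, which vanishes outside $\Omega$, we define
\begin{equation}\label{eq:ansatz}
(\vr,\vv,p):=(\ov\vr,\ \ov\vv+\vw,\ \ov p-\ep\chi).
\end{equation}
This triple is bounded, and its density and pressure are bounded away from zero. It equals $(\vr_M,\vw,p_M-\ep)$ in $\Omega$ and the self-similar solution elsewhere.

\subsection{Equations}\label{ss:equations}

We have $\frac12\vr_M|\vw|^2=\frac12\vr_M(\tr\St)\chi=c_v\ep\chi$, and therefore $E=\ov E$. Now \eqref{eq:diff}, \eqref{eq:w} and \eqref{eq:chi} give
\begin{align*}
\Res_\vr-\ov\Res_\vr&=\vr_M\Div\vw=0,\\
\Res_{\vr\vv}-\ov\Res_{\vr\vv}&=\vr_M\big(\partial_t\vw+\Div(\vw\otimes\vw)\big)-\ep\Grad\chi
=(\vr_M\St-\ep\id)\Grad\chi=\begin{pmatrix}(2c_v-2)\ep\,\partial_x\chi\\0\end{pmatrix}=0,\\
\Res_E-\ov\Res_E&=\big((c_v+1)p_M-\ep\big)\Div\vw=0.
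\end{align*}
The three barred residuals vanish, so \eqref{eq:ansatz} is a weak solution with the data \eqref{eq:Riemann}.

\subsection{Admissibility Condition}\label{ss:adm}

The measure $\ov\Res_{\vr s}$ is non-negative, so it is bounded below by its restriction to $\Gamma$. The self-similar solution is constant on each side of $\Gamma$. Using the first identity in \eqref{eq:RH}, we get
\[
\ov\Res_{\vr s}\geq\big(\vr_Ms_M(0-\sigma)-\vr_-s_-(v_--\sigma)\big)\delta_\Gamma=\vr_M|\sigma|(s_M-s_-)\delta_\Gamma.
\]
On the other hand, by \eqref{eq:diff}, \eqref{eq:w} and \eqref{eq:chi},
\[
\Res_{\vr s}-\ov\Res_{\vr s}=\vr_M(s_\ep-s_M)\partial_t\chi+\vr_Ms_\ep\Div\vw=\vr_M|\sigma|(s_\ep-s_M)\delta_\Gamma.
\]
Adding the two lines yields
\[
\Res_{\vr s}\geq\vr_M|\sigma|(s_\ep-s_-)\delta_\Gamma\geq0.
\]
Hence \eqref{eq:ansatz} is an admissible weak solution for every $\ep\in(0,\ep_0]$. Different values of $\ep$ give different pressures in $\Omega$. This proves Theorem \ref{t:main}.\qed

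\section{Proof of Lemma \ref{l:key}}\label{s:osc}

A reader who accepts \cite[Lemma 3.7]{CDK} can skip this section, and the ideas in it are not new. Localized plane waves generated by a potential are due to De Lellis and Sz\'ekelyhidi \cite{DLSz1,DLSz2}. The restriction to finitely many velocities follows Luo, Xie and Xin \cite{LXX}, see also \cite{AF}. Strong convergence through almost orthogonal increments is a standard device, see \cite{Sz}.

\subsection{Five Velocities}

Write $\St=\diag(\alpha^2,\beta^2)$ with $\alpha,\beta>0$ and put $r:=\sqrt{\alpha^2+\beta^2}$. The points
\[
\va_1=(r,0),\qquad\va_{2,3}=(0,\pm r),\qquad\va_{4,5}=(-\alpha,\pm\beta)
\]
are distinct and lie on the circle $|\va|=r$. Consider the linear map between five-dimensional spaces
\[
L:\R^5\to\R^2\times\R^{2\times2}_{\rm sym},\qquad L\lambda:=\sum_{i=1}^5\lambda_i\,(\va_i,\va_i\otimes\va_i).
\]
This map is invertible. Indeed, let $(\mathbf b,\mathbb B)$ be orthogonal to its range. On the circle, $\mathbf b\cdot\va+\va\cdot\mathbb B\va$ is a trigonometric polynomial of degree at most two with five zeros, so it vanishes identically. Its odd and even parts in $\va$ give $\mathbf b=0$ and $\mathbb B=0$.

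Direct substitution shows that
\[
L\lambda^0=(0,\St)\qquad\text{for}\quad\lambda^0:=\frac{(2\alpha^2,\ \beta^2,\ \beta^2,\ \alpha r,\ \alpha r)}{2r(r+\alpha)}.
\]
We call a smooth map $\lambda:\R\times\R^2\to(0,\infty)^5$ a \emph{subsolution} if $(\vw,\U):=L(\lambda-\lambda^0)$ has compact support in $\Omega$ and solves
\begin{equation}\label{eq:lin}
\Div\vw=0,\qquad\partial_t\vw+\Div\U=0,\qquad\tr\U=0.
\end{equation}
The last equation says that $\sum_i\lambda_i=1$, so $0<\lambda_i<1$. The constant $\lambda^0$ is a subsolution.

Below, $e_1,\dots,e_5$ is the standard basis of $\R^5$. Norms, scalar products and convergence refer to $L^2$ on $\R\times\R^2$ with the finite measure $\exp(-t^2-|\vx|^2)\dd\vx\dd t$.

\subsection{Adding One Wave}\label{ss:wave}

Let $\lambda$ be a subsolution, let $i\neq j$ and $\zeta\in C_c^\infty(\Omega;[0,1])$, and put $g:=\zeta\lambda_i\lambda_j$. We construct maps $h_N$ such that $\lambda+h_N$ is a subsolution for all large $N$, and
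\begin{equation}\label{eq:wave}
h_N\rightharpoonup0,\qquad\|h_N\|\to\|g\|\qquad\text{as }N\to\infty.
\end{equation}

Since $|\va_i|=|\va_j|$, we can write $\va_i=m\vn+d\vn^\perp$ and $\va_j=m\vn-d\vn^\perp$ with a unit vector $\vn$ and $m,d\in\R$. Then
\[
L(e_i-e_j)=2d\,\big(\vn^\perp,\ m(\vn\otimes\vn^\perp+\vn^\perp\otimes\vn)\big).
\]
For every smooth divergence-free field $\vz$, the pair
\[
\mathcal P\vz:=\big(\Delta_\vx\vz,\ -\partial_t(\Grad\vz+\Grad\vz^\top)\big)
\]
solves \eqref{eq:lin}. We take
\[
\theta:=\vn\cdot\vx-mt,\qquad\vz_N:=-2dN^{-3}\,\Grad^\perp\big(g\sin(N\theta)\big),\qquad h_N:=L^{-1}\mathcal P\vz_N.
\]
Every term of $\mathcal P\vz_N$ in which a derivative falls on $g$ is uniformly $O(1/N)$. The remaining terms add up to $g\cos(N\theta)L(e_i-e_j)$. Hence
\[
h_N=g\cos(N\theta)\,(e_i-e_j)+O(1/N),
\]
and \eqref{eq:wave} follows from the Riemann--Lebesgue lemma. Finally, $0\leq g<\min\{\lambda_i,\lambda_j\}$ and $h_N$ vanishes outside the compact support of $\zeta$. So all components of $\lambda+h_N$ are positive for large $N$, and $\lambda+h_N$ is a subsolution.

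\subsection{Iteration}

Choose $\zeta_k\in C_c^\infty(\Omega;[0,1])$ with $\zeta_k\to\mathbf 1_\Omega$ pointwise, and let $(i_k,j_k)$ run periodically through all pairs of distinct indices. Starting from $\lambda^0$, define subsolutions $\lambda^{k+1}:=\lambda^k+h^k$ by applying Section \ref{ss:wave} to $\lambda^k$, $(i_k,j_k)$ and $\zeta_k$. By \eqref{eq:wave} we can take $N$ so large in each step that
\begin{equation}\label{eq:choice}
\sum_{l<k}|\langle h^k,h^l\rangle|\leq2^{-k},\qquad\big\|\zeta_k\lambda^k_{i_k}\lambda^k_{j_k}\big\|\leq\|h^k\|+2^{-k}.
\end{equation}
The first inequality gives
\[
\Big|\,\|\lambda^n-\lambda^l\|^2-\sum_{k=l}^{n-1}\|h^k\|^2\Big|\leq2^{1-l}\qquad\text{for }n>l\geq0.
\]
Since the $\lambda^n$ are uniformly bounded, the case $l=0$ shows that $\sum_k\|h^k\|^2<\infty$. The same estimate then shows that $(\lambda^n)$ is a Cauchy sequence. Let $\lambda$ be its limit. The pair $(\vw,\U):=L(\lambda-\lambda^0)$ is bounded, vanishes outside $\Omega$ and solves \eqref{eq:lin} in $\mathcal D'(\R\times\R^2)$.

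Fix $i\neq j$ and let $k\to\infty$ in the second inequality of \eqref{eq:choice}, along those $k$ for which $(i_k,j_k)=(i,j)$. All three factors on the left are bounded and converge in norm, so $\lambda_i\lambda_j=0$ almost everywhere in $\Omega$. Together with $\sum_i\lambda_i=1$, this forces $\lambda\in\{e_1,\dots,e_5\}$ almost everywhere in $\Omega$. Consequently
\[
|\vw|^2=r^2\mathbf 1_\Omega,\qquad\U=\vw\otimes\vw-\St\mathbf 1_\Omega,
\]
and \eqref{eq:lin} becomes \eqref{eq:w}.\qed

\section{Concluding Remarks}\label{s:conclude}

\begin{remark}\label{r:compare}
For $\ep=\ep_0$ no entropy is produced on $\Gamma$. The corresponding state in $\Omega$ is the limit of the two inner states of the fan subsolution in \cite[Section 3]{KKMM}, as their densities merge and the data approach the shock curve. The quantity $\tilde E$ computed in \cite[Section 3.8]{KKMM} is then our $\St_{11}$. In that paper the limit is used to verify inequalities for nearby fans by continuity. Section \ref{s:proof} shows that it already yields a solution.
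\end{remark}

\begin{remark}
Theorem \ref{t:main} also holds in higher space dimensions. One takes the same $\vw$, independent of the additional variables and with zero additional components. The method needs \eqref{eq:strict}, so it gives no information about self-similar solutions without a shock.
\end{remark}

The assumption $c_v>\frac12$ was needed only to make $\St_{11}$ positive. Its removal was left open in \cite[Remark 1.2]{KKMM}, although \cite[Theorem 3.6]{AKKMM} covers all $c_v>0$ for certain data with two strong shocks. It can be removed if the waves are allowed to move slightly.

\begin{propo}
The conclusion of Theorem \ref{t:main} holds for every $c_v>0$.
\end{propo}

\begin{proof}
Again let the 1-wave be a shock. We need one more fact from \cite[Chapter 18, \S B]{Smoller}. For each $P>0$ there is a state with pressure $P$ and velocity $(u_+,V(P))$ that is joined to the right state $(\vr_+,\vv_+,p_+)$ by an admissible, possibly trivial, 3-wave whose speeds exceed $V(P)$. The function $V$ is continuous and increasing, and $V(p_M)=v_M$.

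For $P$ near $p_M$ and small $\ep\geq0$ put $\eta:=(1-c_v)\ep$ and
\[
\vr_*:=\vr_-\frac{\kappa P+p_-+2\eta}{P+\kappa p_-},\qquad\tau:=\frac1{\vr_-}-\frac1{\vr_*}>0,\qquad v_*:=v_--\sqrt{(P-p_-)\tau}.
\]
For $\ep=0$ these formulas describe the 1-shock curve. In that case $v_*-V(P)$ is strictly decreasing in $P$ and vanishes at $P=p_M$. By the intermediate value theorem, for every small $\ep>0$ we can choose $P$ with $v_*=V(P)$, in such a way that $(\vr_*,P)\to(\vr_M,p_M)$ as $\ep\to0$.

Pass to the frame in which $u_-=v_*=0$, and set $J:=\sqrt{(P-p_-)/\tau}$ and $\sigma:=-J/\vr_*$. Then $v_-=J\tau$, and
\begin{equation}\label{eq:RH2}
\vr_-(v_--\sigma)=J=\vr_*|\sigma|,\qquad Jv_-+p_-=P,\qquad J\Big(\frac{v_-^2}2+\frac{c_vp_-}{\vr_-}\Big)+p_-v_-=|\sigma|(c_vP+\eta).
\end{equation}
After division by $J$, the last identity reads $\frac12(P+p_-)\tau+c_vp_-/\vr_-=(c_vP+\eta)/\vr_*$, which is the definition of $\vr_*$ rearranged.

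Define $\Omega$, $\Gamma$ and $\chi$ with this $\sigma$. Let $(\ov\vr,\ov\vv,\ov p)$ now be the left state for $y<\sigma t$, the state $(\vr_*,0,P)$ in $\Omega$, and the above 3-wave solution for $y>0$. On both sides of $y=0$ the normal velocity is zero and the pressure is $P$, so this interface contributes to no residual. By \eqref{eq:RH2},
\[
\ov\Res_\vr=0,\qquad\ov\Res_{\vr\vv}=0,\qquad\ov\Res_E=-\eta|\sigma|\delta_\Gamma,\qquad\ov\Res_{\vr s}\geq J\big(s(\vr_*,P)-s_-\big)\delta_\Gamma.
\]

Define $(\vr,\vv,p)$ by \eqref{eq:ansatz}, where $\vw$ is now given by Lemma \ref{l:key} with $\St=(\ep/\vr_*)\id$. As in Section \ref{ss:equations}, the mass and momentum residuals do not change, the latter because $\vr_*\St-\ep\id=0$. This time $E-\ov E=\eta\chi$, while the energy flux still changes by a constant multiple of $\vw$. Hence $\Res_E=\ov\Res_E+\eta\,\partial_t\chi=0$. The computation in Section \ref{ss:adm} gives
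\[
\Res_{\vr s}\geq J\big(s(\vr_*,P-\ep)-s_-\big)\delta_\Gamma,
\]
which is non-negative for small $\ep$ by \eqref{eq:strict}.

Returning to the original frame, we obtain an admissible weak solution for every small $\ep>0$. The speed of its leftmost front and the density behind that front determine $J$ and $\tau$, and hence $P=p_-+J^2\tau$. The pressure $P-\ep$ behind the front then determines $\ep$. So these solutions are pairwise distinct.
\end{proof}

\end{document}
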